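\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\nc}{\newcommand}
\nc{\ssec}{\subsection}
\nc{\sssec}{\subsubsection}
\nc{\on}{\operatorname}
\nc{\kk}{\Bbbk}
\nc{\g}{\mathfrak g}
\nc{\Gm}{\mathbb G_m}
\nc{\Sph}{\on{Sph}}
\nc{\LS}{\on{LS}}
\nc{\Arth}{\on{Arth}}
\nc{\Cyc}{\on{Cyc}}
\nc{\ICoh}{\on{IndCoh}}
\nc{\QCoh}{\on{QCoh}}
\nc{\Rep}{\on{Rep}}
\nc{\Vect}{\on{Vect}}
\nc{\Sym}{\on{Sym}}
\nc{\Spec}{\on{Spec}}
\nc{\Hom}{\on{Hom}}
\nc{\End}{\on{End}}
\nc{\Fun}{\on{Fun}}
\nc{\Tot}{\on{Tot}}
\nc{\Dmod}{\on{Dmod}}
\nc{\Diff}{\on{Diff}}
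\nc{\Kos}{\mathsf{Kos}}
\nc{\Weyl}{\mathsf{Weyl}}
\nc{\ind}{\mathsf{ind}}
\nc{\oblv}{\mathsf{oblv}}
\nc{\pr}{\mathsf{pr}}
\nc{\id}{\mathrm{id}}
\nc{\md}{\text{-}\mathsf{mod}}
\nc{\sh}{^{\Rightarrow}}
\nc{\fD}{\mathfrak D}
\nc{\bT}{\mathbf T}
\nc{\one}{\mathbf 1}
\nc{\F}{\mathcal F}
\nc{\K}{\mathcal K}
\nc{\M}{\mathcal M}
\nc{\N}{\mathcal N}
\nc{\CH}{\mathcal H}
\nc{\CO}{\mathcal O}
\nc{\ol}{\overline}

\title[The spherical category and Arthur parameters]{The spherical category and the four-dimensional field theory of Arthur parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a connected reductive group and $Z\subseteq\g^*$ a closed invariant cone. Ind-coherent sheaves on $\LS_G(S^2)$ with singular support in $Z$ form an $E_3$-monoidal DG category $\Sph_{G,Z}$. When $Z$ is the nilpotent cone, this is the derived Satake category of the dual group.

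We determine the topological field theory of $\Sph_{G,Z}$ in dimensions three and four. It is governed by the stack $\Arth_Z$ of Arthur parameters, that is, of local systems with a flat section valued in $Z$. The chiral homology of a closed oriented $3$-manifold $M$ is the category of sheared D-modules on $\Arth_Z(M)$. Chiral homology extends to oriented four-dimensional bordisms, uniquely up to an Euler characteristic shift, and a bordism acts by pull-push along its stack of Arthur parameters. Thus the invariant of a closed $4$-manifold $W$ is the Borel--Moore homology of $\Arth_Z(W)$. We deduce that the $E_3$-center of the Satake category is the sheared equivariant derived category of the nilpotent cone.
\end{abstract}

\maketitle

\section{Introduction}

\ssec{The main result}

We work over an algebraically closed field $\kk$ of characteristic zero. Fix a connected reductive group $G$, and write $\LS(X)$ for the derived stack of $G$-local systems on a finite space $X$. Koszul duality gives
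$$
\Sph_G:=\ICoh(\LS(S^2))\simeq \big(\Sym(\g[-2])\md\big)^G,
$$
and configurations of discs in $\mathbb R^3$ make this category $E_3$-monoidal.

For a nonempty closed $G$-stable cone $Z\subseteq\g^*$, the objects supported on $Z$ form another $E_3$-monoidal category $\Sph_{G,Z}$. The most important case is the nilpotent cone $\N$. By \cite{BF} and \cite[Section 12]{AG1}, the monoidal category $\Sph_{G,\N}$ is the spherical Hecke category of the dual group $\check G$.

\sssec{}
Beraldo \cite{Be1} studied the topological field theory (TFT) given by the chiral homology of $\Sph_G$. He computed it on surfaces and proposed a Stokes formula for all manifolds of dimension at most three. That formula was proved by Ho and Li \cite{HL}. On a closed $3$-manifold it gives a category of derived D-modules on an unbounded stack, and these differ from ordinary D-modules. Beraldo also observed that, by the cobordism hypothesis, the theory should continue to dimension four. He did not compute it there.

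We identify the theory in both dimensions, and for every $Z$, in terms of classical algebraic geometry.

\sssec{}
For a finite space $X$, consider the classical stack
$$
\Arth_Z(X):=\{(\sigma,e)\ :\ \sigma\in\LS(X),\ e\in H^0(X,\g^*_\sigma),\ e \text{ takes values in } Z\}.
$$
For $Z=\N$ these are the Arthur parameters of $X$, with $e$ playing the role of the nilpotent element of Arthur's $SL_2$. The group $\Gm$ scales $e$. We write $\Dmod(\Arth_Z(X))\sh$ for the corresponding \emph{shear} of the category of D-modules, in which linear functions of $e$ have cohomological degree two.

A \emph{four-dimensional extension} of chiral homology assigns functors to oriented bordisms between $3$-manifolds with boundary, compatibly with composition and with gluing along surfaces; see Definition \ref{def:ext}.

\begin{thm}\label{thm:main}
Let $Z\subseteq\g^*$ be a nonempty closed $G$-stable cone.
\begin{enumerate}
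\item For every closed oriented $3$-manifold $M$, there is an equivalence
$$
\int_M\Sph_{G,Z}\simeq\Dmod(\Arth_Z(M))\sh .
$$
\item The chiral homology of $\Sph_{G,Z}$ has a four-dimensional extension $\bT_Z$. Under (1), its value on a bordism $W$ between closed $3$-manifolds $M$ and $M'$ is the pull-push functor along
$$
\Arth_Z(M)\longleftarrow\Arth_Z(W)\longrightarrow\Arth_Z(M').
$$
In particular, for a closed oriented $4$-manifold $W$,
$$
\bT_Z(W)\simeq C_*^{\mathrm{BM}}(\Arth_Z(W)).
$$
\item Every four-dimensional extension has the form $W\mapsto\bT_Z(W)[m\,\chi(W,\partial_{\mathrm{in}}W)]$ for some integer $m$.
\end{enumerate}
\end{thm}

Borel--Moore homology of stacks is understood in the renormalized sense of Section \ref{ssec:Dmod}.

\sssec{}
The $E_3$-center of a category $\mathcal A$ is the category of endofunctors of $\mathcal A$ that are linear over $\int_{S^2}\mathcal A$. It is the next term after the Drinfeld center and the M\"uger center.

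\begin{cor}\label{cor:center}
The $E_3$-center of $\Sph_{G,Z}$ is equivalent to $\Dmod(Z/G)\sh$. Composition corresponds to the tensor product of D-modules. Up to a fixed shift, the forgetful functor to $\Sph_{G,Z}$ sends a D-module supported on $Z$ to its underlying $\CO_{\g^*}$-module.
\end{cor}

Thus the equivariant derived category of the nilpotent cone is recovered, up to shearing, from the $E_3$-structure of the Satake category. More generally, we find all Hecke-equivariant functors between the modules attached to $3$-manifolds.

\begin{cor}\label{cor:functors}
Let $N_1$ and $N_2$ be compact oriented $3$-manifolds with the same boundary $\Sigma$. Then
$$
\Fun_{\int_\Sigma\Sph_{G,Z}}\Big(\int_{N_1}\Sph_{G,Z},\int_{N_2}\Sph_{G,Z}\Big)
\simeq
\Dmod\Big(\Arth_Z(N_1)\underset{\Arth_Z(\Sigma)}\times\Arth_Z(N_2)\Big)\sh .
$$
\end{cor}

\begin{example}
For $Z=\{0\}$ we get the tempered category $\QCoh(\LS(S^2))$. Its chiral homology over $M$ is the ordinary category of D-modules on the character stack of $M$. Its invariant of a closed $4$-manifold $W$ is the Borel--Moore homology of the character stack of $W$.

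For any $Z$ and any closed connected $W$, the complex $\bT_Z(W)$ depends only on $\pi_1(W)$, and its homology is finite-dimensional in each degree.
\end{example}

\begin{rem}
The proofs do not use the cobordism hypothesis. We construct the functors attached to four-dimensional bordisms up to isomorphism, and we do not construct higher coherences among them. Any fully extended oriented theory that prolongs chiral homology restricts to an extension in our sense, so Theorem \ref{thm:main} computes its values. The $E_3$-structure is always the spectral one; we do not compare it with fusion on the affine Grassmannian.
\end{rem}

\ssec{Langlands context and earlier work}

\sssec{}
For a closed surface $\Sigma$, the stack $\Arth_{\g^*}(\Sigma)$ is the stack of singularities of $\LS(\Sigma)$. It carries the singular supports of the geometric Langlands correspondence \cite{AG1}, \cite{AG2}.

The work closest to ours is that of Beraldo, Lin and Reeves \cite{BLR}. For a quasi-smooth scheme, they prove a Morita equivalence between categorified Hochschild cochains and sheared D-modules on the scheme of singularities. They extend this to stacks and use it to localize automorphic functions over arithmetic Arthur parameters. In topological terms, their result concerns surfaces and, after taking traces, $3$-manifolds fibered over the circle. The idea that sheared D-modules on Arthur parameters are the right answer is already there. We treat arbitrary $3$-manifolds and the bordisms between them, by a method that does not use their theorem.

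\sssec{}
Theorem \ref{thm:main} is a four-dimensional counterpart of the theorem of Ben-Zvi, Gunningham and Nadler \cite{BGN}, which computes the two-dimensional theory of Harish-Chandra bimodules.

Lurie's dualizability criterion, invoked in \cite{Be1}, has been proved in \cite{BV} and \cite{SSS}. With the cobordism hypothesis it yields a framed theory, but it does not give the values of that theory. Scheimbauer and Van Dyke \cite{SV} identify the centers of the $E_2$-monoidal spherical categories with their chiral homology over spheres; Proposition \ref{prop:nondeg} is a statement of the same kind. The principle that the $0$-handle determines all other handles comes from \cite[Section 3.4]{Lu1}; see also \cite{Ha}.

Our theory is different from the four-dimensional theory expected to assign $\ICoh_\N(\LS(\Sigma))$ to a surface. Ours assigns to $\Sigma$ the monoidal category of Hecke operators.

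\ssec{Structure of the paper}

Section \ref{sec:background} fixes notation. In Section \ref{sec:stokes} we rewrite the Stokes formula using explicit Weyl algebras. Section \ref{sec:three} treats $3$-manifolds. The differential of the relevant Weyl algebra is inner, and a Fourier transform turns it into a Koszul differential whose zero locus is the stack of Arthur parameters. In Section \ref{sec:handles} we construct the handle functors, compute them by Poincar\'e duality, and impose supports. Section \ref{sec:four} completes the proofs.

\section{Notation and background}\label{sec:background}

\ssec{DG categories}\label{ssec:rigid}

DG categories are presentable and functors are continuous, as in \cite{GR}. We call a monoidal DG category $\CH$ \emph{rigid} if its unit is compact and it is generated by compact objects with left and right duals. We use two standard facts about such $\CH$; see \cite[Volume I, Chapter 1, Section 9]{GR}.
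\begin{itemize}
\item A continuous left or right adjoint of an $\CH$-linear functor is $\CH$-linear.
\item A compactly generated $\CH$-module $\M$ is dualizable over $\CH$, and $\psi\mapsto\Hom_\CH(\one,\psi(-))$ is an equivalence $\Fun_\CH(\M,\CH)\simeq\Fun(\M,\Vect)$.
\end{itemize}

\ssec{D-modules and shearing}\label{ssec:Dmod}

\sssec{}
Ordinary D-modules are only needed on quotients of finite type schemes by affine groups. We write $f^!$ for pullback, $\otimes^!$ for the tensor product and $\omega$ for its unit. The symbol $f_*$ denotes the renormalized direct image of \cite{DG}, which is the usual one for representable $f$. These functors satisfy composition, base change and the K\"unneth formula.

We write $C_*^{\mathrm{BM}}(\mathcal X)$ for the direct image of $\omega_{\mathcal X}$ to the point. For $\mathcal X=V/G$, this is the complex of homotopy $G$-coinvariants of $C_*^{\mathrm{BM}}(V)$, shifted by $[-\dim G]$.

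\sssec{}
Shearing $\mathcal C\mapsto\mathcal C\sh$ is a symmetric monoidal autoequivalence of the $2$-category of DG categories with a weak $\Gm$-action; see \cite[Appendix A]{AG1} and \cite{BLR}. It does not change a category with trivial action. On modules over a graded algebra, it moves the weight $i$ part of the algebra to degree $2i$. All the formulas above therefore hold for sheared D-modules and $\Gm$-equivariant maps.

\ssec{Spherical categories}\label{ssec:sph}

\sssec{}
We abbreviate $\Sph:=\Sph_G$ and $\kk[e]:=\Sym(\g[-2])$. The monoidal structure is denoted by $\star$, and its unit is $\kk[e]$. The functor $\Rep(G)\to\Sph$, $V\mapsto V\otimes\kk[e]$, is monoidal and its image generates. Hence $\Sph$ is rigid.

Let $\Sph_Z$ be the subcategory of objects supported on $Z$. Let $\Sph_Z^\perp$ be its right orthogonal, and $\Gamma_Z$ the projector onto $\Sph_Z$. Convolution with $V\otimes\kk[e]$ is tensoring with $V$, so both subcategories are two-sided ideals. We give $\Sph_Z\simeq\Sph/\Sph_Z^\perp$ the quotient structure of an algebra over oriented $3$-discs. This is $\Sph_{G,Z}$.

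\sssec{}
Manifolds are smooth, compact and oriented, and $\ol N$ is $N$ with the opposite orientation. For a $3$-manifold $N$, let $\bT_Z(N)$ be the chiral homology of $\Sph_Z$ over the interior of $N$. For a closed surface $\Sigma$, the category $\bT_Z(\Sigma):=\bT_Z(\Sigma\times I)$ is monoidal. It acts on $\bT_Z(N)$ when $\partial N=\Sigma$, and gluing along $\Sigma$ corresponds to tensoring over $\bT_Z(\Sigma)$ \cite{AF}. We omit the subscript from $\bT_Z$ and $\Arth_Z$ when $Z=\g^*$.

\ssec{Four-dimensional extensions}

Let $N$ and $N'$ be $3$-manifolds with the same boundary $\Sigma$, which may be empty. A \emph{bordism} $W:N\to N'$ is a $4$-manifold with corners such that $\partial W=\ol N\cup(\Sigma\times I)\cup N'$.

\begin{defn}\label{def:ext}
A four-dimensional extension assigns to each such $W$, taken up to diffeomorphism relative to the boundary, an isomorphism class of $\bT_Z(\Sigma)$-linear functors $\bT_Z(N)\to\bT_Z(N')$. We require the following.
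\begin{enumerate}
\item[(i)] Composition of bordisms goes to composition of functors.
\item[(ii)] The mapping cylinder of a diffeomorphism goes to the induced functor on chiral homology.
\item[(iii)] If $N_0$ is a three-dimensional bordism from $\Sigma$ to $\Sigma'$, then the functor of $W\cup_{\Sigma\times I}(N_0\times I)$ is obtained from the functor of $W$ by applying $-\otimes_{\bT_Z(\Sigma)}\bT_Z(N_0)$.
\end{enumerate}
\end{defn}

\section{The Stokes formula via Weyl algebras}\label{sec:stokes}

The Stokes formula of \cite{Be1}, \cite{HL} is stated in terms of the sheaf theory $\ICoh_0$. For unbounded stacks, the description of $\ICoh_0$ by Weyl algebras appears in \cite{Be2} only as an expectation. We therefore use a theory of relative D-modules for which this description is easy, and we check that it computes chiral homology. The excision argument is the one of \cite{Be1}.

\ssec{Models}

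A \emph{marking} of a finite space $X$ is a finite set mapping to $X$ and meeting every component. It gives a presentation $\LS(X)=\Spec(A_X)/K$, where $K$ is a product of copies of $G$ indexed by the marking.

Call a commutative DG algebra with a $K$-action \emph{cellular} if, as a graded algebra, it is free on a finite-dimensional representation in degrees $\le0$. Since $K$ is reductive, such algebras are equivariantly cofibrant.

\begin{lem}\label{lem:model}
The algebra $A_X$ has a cellular model. If $X$ has the homotopy type of a finite complex of dimension at most $3$, the generators can be taken in degrees $0,-1,-2$.
\end{lem}

\begin{proof}
A cell of dimension $j\ge4$ adjoins the generators $\g^*[j-1]$, so it suffices to prove the second assertion. Put $A=A_X$. The cotangent complex of $\LS(X)$ is $C_*(X,\g^*_\sigma)[-1]$. Hence $L_A$ has Tor-amplitude in $[-2,0]$. Moreover, its class in the Grothendieck group of equivariant projective $H^0(A)$-modules is a combination of free modules $V\otimes H^0(A)$.

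Choose a cellular $B\to A$, with generators in degrees $0$ and $-1$, that is bijective on $H^0$ and surjective on $H^{-1}$. Then $L_{A/B}$ lies in degrees $\le-2$ and has Tor-amplitude $\ge-2$. So it is the shift by $2$ of a finite projective module.

By the statement about Grothendieck groups and the reductivity of $K$, this module becomes free after adding a free module. We can perform this addition by adjoining to $B$ closed generators of degree $-1$ that map to zero. Now $H^{-1}$ of the fiber of $B\to A$ is a free equivariant $H^0(A)$-module. Kill a basis by generators of degree $-2$. The resulting map to $A$ is bijective on $H^0$ and has zero cotangent complex, so it is a quasi-isomorphism.
\end{proof}

\ssec{Relative D-modules}

\sssec{}
Let $B\to A$ be a cofibration of cofibrant connective commutative DG algebras. Let $J$ be the kernel of the multiplication $A^{\otimes_B(m+1)}\to A$, and set
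$$
P^m_r:=A^{\otimes_B(m+1)}/J^r,
\qquad
\fD(A/B):=\Tot_m\ \lim_r\ P^m_r\md .
$$
Since $J^r/J^{r+1}=\Sym^r_A(\Omega_{A/B}^{\oplus m})$, the construction preserves quasi-isomorphisms. So it defines a functor on the $\infty$-category of arrows. For the same reason, it can be evaluated on models containing smooth tensor factors such as $\CO(G)$.

We restrict to finitely presented algebras. The functor satisfies \'etale descent, because each $P^m_r\md$ does. We extend it to maps of stacks by right Kan extension; it can then be computed from smooth atlases.

\begin{lem}\label{lem:weyl}
Suppose that $A$ is obtained from $B$ by tensoring with a smooth algebra and adjoining finitely many generators. Then $\fD(A/B)$ is the category of left modules over the DG algebra $\Diff_{A/B}$ of $B$-linear differential operators. The functors given by maps of such models are the usual derived pullbacks of D-modules.
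\end{lem}

\begin{proof}
Taylor expansion sends a $\Diff_{A/B}$-module to an object of $\fD(A/B)$. This commutes with pullbacks and with the forgetful functors to $A\md$.

The tower $P^{m+1}_\bullet$ is cofinal with the double tower $P^m_r\otimes_AP^1_s$, and $P^1_s$ is perfect over $A$. So pullback along a projection from level $m$ to level $m+1$ has the left adjoint
$$
(\F_s)_s\longmapsto\on{colim}_s\ \F_s\otimes_{P^1_s}\Hom_A(P^1_s,A).
$$
This formula commutes with base change. By \cite[Theorem 4.7.5.2]{Lu2}, the category $\fD(A/B)$ is monadic over $A\md$. The monad is tensoring with $\on{colim}_s\Hom_A(P^1_s,A)=\Diff_{A/B}$, and Taylor expansion induces this identification of monads.
\end{proof}

\sssec{}\label{sssec:pairs}
A \emph{pair} $(X,S)$ is a map $S\to X$ of finite spaces. Let $\fD(X,S)$ be the value of $\fD$ on $\LS(X)\to\LS(S)$, and put $\fD(X):=\fD(X,\emptyset)$. A map of pairs gives a covariant functor, which we call pullback. For $S\to S'\to X$, the pullback $\fD(X,S)\to\fD(X,S')$ is denoted by $\oblv$. We have $\fD(X,X)=\QCoh(\LS(X))$.

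To compute $\fD(X,S)$, choose a marking of $S$ and enlarge it to one of $X$. The corresponding groups are $K_S$ and $K_S\times K'$. By Lemma \ref{lem:model} and a mapping cylinder, we may assume that $A_X$ is obtained from $A_S$ by adjoining finitely many generators. By descent, $\fD(X,S)$ consists of $\Diff_{A_X/A_S}$-modules that are weakly equivariant for $K_S$ and strongly equivariant for $K'$.

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item[(a)] The functor $\oblv:\fD(X,S)\to\fD(X,S')$ is conservative and has a left adjoint $\ind$. For any map $(X,S)\to(X_1,S_1)$, pullback intertwines $\ind$ with the corresponding functor for $S_1\to S_1\sqcup_SS'\to X_1$.
\item[(b)] For maps $Y\to S_i\to X_i$ with $i=0,1$, the external product is an equivalence
$$
\fD(X_0,S_0)\underset{\QCoh(\LS(Y))}\otimes\fD(X_1,S_1)\simeq\fD(X_0\sqcup_YX_1,\,S_0\sqcup_YS_1).
$$
\item[(c)] Suppose that $X$ is equivalent to a finite set, and that each fiber of $S\to X$ is a point or a wedge of $2$-spheres. Then $\fD(X,S)\simeq\ICoh(\LS(S))$, compatibly with pullbacks and external products.
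\end{enumerate}
\end{lem}

\begin{proof}
For (a), we may assume that $S'$ is obtained from $S$ by attaching one cell. If the cell has positive dimension, then $\ind$ is extension of scalars along $\Diff_{A_X/A_{S'}}\to\Diff_{A_X/A_S}$. If it is a point, then $\ind$ passes from weak to strong equivariance for one copy of $G$, and it is given by the Chevalley complex of $\g$.

In both cases $\oblv\,\ind(\F)$ has an exhaustive increasing filtration with associated graded
$$
\Sym\big(\mathbb T_{\LS(S')/\LS(S)}|_{\LS(X)}\big)\otimes\F .
$$
The base change map respects these filtrations. It is an isomorphism on associated graded objects, because relative tangent complexes commute with base change.

In (b), both sides are monadic over $\QCoh(\LS(X_0\sqcup_YX_1))$, by (a) and \cite{BFN}. The map of monads is an isomorphism on associated graded objects, because the relative tangent complex on the right is the sum of the two on the left.

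For (c), define $\fD'$ in the same way as $\fD$, using $\ICoh(\Spec P^m_r)$ and $!$-pullbacks. There are natural functors
$$
\fD(A/B)\xrightarrow{\ \Upsilon\ }\fD'(A/B)\longleftarrow\ICoh(\Spec B),
$$
where $\Upsilon$ is tensoring with the dualizing sheaf. We check on an atlas that both are equivalences. Up to a common smooth factor, $B$ is an exterior algebra, and $A\simeq\kk$ is obtained from it by adjoining generators of degree $-2$.

The ideal $J^r$ lies in degrees $\le-2r$. So the second functor is an equivalence, by convergence and proper descent for $\ICoh$ \cite{GR}. The first is fully faithful because each $P^m_r$ is bounded. It is essentially surjective because every term of a descent datum is pulled back from the smooth scheme $\Spec A$, on which $\Upsilon$ is an equivalence.
\end{proof}

\ssec{Gluing}

\sssec{}
By Lemma \ref{lem:formal} and the universal property of correspondences \cite[Volume I, Chapters 7 and 9]{GR}, the functor $\fD$ extends to a symmetric monoidal functor on cospans of pairs
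$$
(X_1,S_1)\longrightarrow(X_2,S')\longleftarrow(X_2,S_2).
$$
Such a cospan acts by pullback followed by $\ind$.

As in \cite{Be1} and \cite{HL}, an embedding of $3$-manifolds $N\subset N'$ gives the cospan with middle term $(N',N'\smallsetminus\on{int}N)$. In this way $N\mapsto\fD(N,\partial N)$ is a symmetric monoidal functor on $3$-manifolds. By Lemma \ref{lem:formal}(c), its restriction to discs is $\Sph$.

Let $\Sigma$ be a surface, possibly with boundary, and put $\CH_\Sigma:=\fD(\Sigma\times I,\partial(\Sigma\times I))$. The cospans defining the action of $\CH_\Sigma$ on a manifold only involve a collar. Using mapping cylinders, they define an action on $\fD(X,S\sqcup_{\partial\Sigma}\Sigma)$ for any space $X$ under $S\sqcup_{\partial\Sigma}\Sigma$. This action is functorial in $X$.

\begin{prop}\label{prop:glue}
Gluing gives an equivalence
$$
\fD(X_0,S_0\sqcup_{\partial\Sigma}\Sigma)\underset{\CH_\Sigma}\otimes\fD(X_1,\Sigma\sqcup_{\partial\Sigma}S_1)
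\simeq
\fD(X_0\sqcup_\Sigma X_1,\,S_0\sqcup_{\partial\Sigma}S_1),
$$
natural in $X_0$ and $X_1$. Consequently $\bT(N)\simeq\fD(N,\partial N)$, naturally in $N$.
\end{prop}

\begin{proof}
Write $(X,S)$ for the pair on the right. Compute the left side by the bar construction relative to the monoidal functor $\ind:\QCoh(\LS(\Sigma))\to\CH_\Sigma$. By Lemma \ref{lem:formal}(b), the $m$-th term is $\fD(X,S^{(m)})$, where $S^{(m)}$ is $S$ with $m+1$ copies of $\Sigma$ attached along $\partial\Sigma$.

These spaces form the \v Cech conerve of $S\to S^{(0)}$, and the transition functors are the functors $\ind$. So the colimit is the totalization along the functors $\oblv$. This is $\fD(X,S)$, by Lemma \ref{lem:formal}(a) and \cite[Corollary 4.7.5.3]{Lu2}.

The last assertion follows because chiral homology is characterized by excision and by its restriction to discs \cite{AF}.
\end{proof}

\sssec{}
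For a closed surface $\Sigma$, the category $\bT(\Sigma)=\CH_\Sigma$ is rigid. Indeed, the monoidal functor $\ind$ sends the perfect complexes on $\LS(\Sigma)$ to a family of compact dualizable generators.

\section{Three-manifolds}\label{sec:three}

\ssec{The stack of $3$-cycles}

Let $X$ have the homotopy type of a finite complex of dimension at most $3$. Define a classical stack
$$
\Cyc(X):=\{(\sigma,c)\ :\ \sigma\in\LS(X),\ c\in H_3(X,\g^*_\sigma)\},
$$
with $\Gm$ scaling $c$. Equivalently, $c$ is a class in $H^{-2}$ of the cotangent complex of $\LS(X)$ at $\sigma$. A map $X\to X'$ of such spaces gives a correspondence of classical stacks
\begin{equation}\label{eqn:cyc}
\Cyc(X)\xleftarrow{\ \pi\ }\Cyc(X)\underset{\LS(X)}\times\LS(X')\xrightarrow{\ \beta\ }\Cyc(X'),
\end{equation}
where $\beta$ pushes the homology class forward.

\begin{thm}\label{thm:cyc}
There are equivalences $\fD(X)\simeq\Dmod(\Cyc(X))\sh$, compatible with disjoint unions, under which each pullback $\fD(X)\to\fD(X')$ is isomorphic to $\beta_*\pi^!$.
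\end{thm}

For a closed $3$-manifold $M$, Poincar\'e duality identifies $\Cyc(M)$ with $\Arth(M)$. So Proposition \ref{prop:glue} and Theorem \ref{thm:cyc} give
\begin{equation}\label{eqn:three}
\bT(M)\simeq\Dmod(\Arth(M))\sh .
\end{equation}

\ssec{Proof of Theorem \ref{thm:cyc}}

We first treat affine schemes and then pass to quotients.

\sssec{}
Let $P$ be a smooth affine variety, and consider a DG algebra
$$
A=\CO(P)\otimes\Lambda(\theta_1,\dots,\theta_a)\otimes\kk[x_1,\dots,x_b],
\qquad \deg\theta_i=-1,\quad \deg x_j=-2 .
$$
Put $e_j=\partial/\partial x_j$, an operator of degree $2$. For degree reasons, the differential of $A$ has the form
$$
Q=\sum_i f_i\,\frac{\partial}{\partial\theta_i}+\sum_i g_i\,\theta_i,
\qquad g_i=\sum_j a_{ij}e_j,\qquad f_i,a_{ij}\in\CO(P).
$$
Let $E$ be the vector space with coordinates $e_j$, and let $C\subseteq P\times E$ be the zero locus of all the $f_i$ and $g_i$. The matrix $(a_{ij})$ is the first differential of the cotangent complex of $A$. Hence $C$ parametrizes points of $\Spec H^0(A)$ together with a class in $H^{-2}$ of the cotangent complex.

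\sssec{}
Let $\Weyl$ be the graded Weyl algebra on the $x_j$ and $e_j$. Consider the algebras with zero differential
$$
R_0:=\CO(P)[e_1,\dots,e_b]\ \subset\ R:=\Diff_P\otimes\Weyl .
$$
Form the DG module $\Kos_0:=(\Lambda(\theta)\otimes R_0,Q)$ and the right $R$-module $\Kos:=\Kos_0\otimes_{R_0}R$. The operators $\theta_i$ and $\partial/\partial\theta_i$ generate $\End(\Lambda(\theta))$, and the differential of $\Diff_A$ is $[Q,-]$. Therefore
$$
\Diff_A=\End_{R^{\mathrm{op}}}(\Kos)
$$
as DG algebras.

We claim that $\Kos_0$ is perfect and homotopically projective. The graded ring $R_0$ is noetherian of finite global dimension, and $H^*(\Kos_0)$ is finitely generated. So $\Kos_0$ receives a quasi-isomorphism from a DG module that has a finite filtration by finitely generated graded projectives.

The cone $L$ of this map is acyclic and graded projective. Its module of cycles $L'$ fits in an exact sequence $0\to L'\to L\to L'[1]\to0$. Thus $L'$ is an arbitrarily high syzygy, hence projective. So $L$ is contractible, which proves the claim.

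\sssec{}
Let $\Kos^\vee$ be the left $R$-module dual to $\Kos$. By the claim, the functor
$$
\Psi:R\md\longrightarrow\Diff_A\md,
\qquad
\F\longmapsto\Kos\otimes_R\F=(\Lambda(\theta)\otimes\F,\ d_\F+Q)
$$
needs no deriving and equals $\Hom_R(\Kos^\vee,-)$. So $\Psi$ restricts to an equivalence on the subcategory generated by the compact object $\Kos^\vee$, and it kills the right orthogonal of this subcategory.

Let $\mathfrak a=(f_i,g_i)\subset R_0$, and let $\Gamma_{\mathfrak a}$ be local cohomology. We show that $\Psi(\F)=0$ if and only if $\Gamma_{\mathfrak a}\F=0$.

The identities $[Q,\theta_i]=f_i$ and $[Q,\partial/\partial\theta_i]=g_i$ show that $\Kos_0$ is $\mathfrak a$-torsion. Hence $\Psi(\F)=\Psi(\Gamma_{\mathfrak a}\F)$, which gives one implication. Conversely, $\Kos_0\otimes_{R_0}R_0/\mathfrak a$ is a nonempty sum of shifts of $R_0/\mathfrak a$. So $\Psi(\F)=0$ implies $R_0/\mathfrak a\otimes^L_{R_0}\F=0$, and this is equivalent to $\Gamma_{\mathfrak a}\F=0$.

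It follows that $\Kos^\vee$ generates exactly the $\mathfrak a$-torsion $R$-modules.

\sssec{}
We have $R\md=\Dmod(P\times E^*)\sh$, where the $x_j$ have weight $-1$. Consider the Fourier transform $\Dmod(P\times E)\simeq\Dmod(P\times E^*)$, given by $!$-pullback, $\otimes^!$ with the exponential kernel, and $*$-pushforward. It is weakly $\Gm$-equivariant and matches multiplication by $e_j$ with $\partial/\partial x_j$. By base change, it commutes with pullback in $P$. It also takes pushforward along a map of vector bundles to pullback along the transposed map.

After shearing, the $\mathfrak a$-torsion modules correspond to D-modules supported on $C$. Let $i:C\to P\times E$ be the inclusion. Kashiwara's lemma gives
\begin{equation}\label{eqn:affine}
\Diff_A\md\simeq\Dmod(C)\sh,
\end{equation}
and $\Psi$ becomes $i^!$.

\sssec{}
Now let $\varphi:A\to A'$ be a map between two algebras of this form. It sends $\CO(P)$ to $\CO(P')$, and
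$$
\varphi(x_j)=\sum_l\ell_{jl}\,x'_l+(\text{terms quadratic in the }\theta'),\qquad \ell_{jl}\in\CO(P').
$$
Dropping the quadratic terms gives a map $\varphi_0:\CO(P)[x]\to\CO(P')[x']$.

The two maps of graded algebras $\varphi,\varphi_0:\CO(P)[x]\to A'$ agree modulo a nilpotent ideal. Taylor's formula is then a finite sum, and it identifies the two pullbacks of any $R$-module, compatibly with composition. Since $Q'\varphi=\varphi Q$, the operator $Q'$ acts on $A'\otimes_A\Psi(\F)$ as $Q'\otimes1+1\otimes Q$. We obtain an isomorphism of DG modules
$$
A'\otimes_A\Psi(\F)\simeq\Psi'(\varphi_0^*\F).
$$

Deriving the pullbacks gives a natural transformation $L\varphi^*\circ\Psi\to\Psi'\circ L\varphi_0^*$. It need not be invertible on every $\F$. It is invertible on $\Kos^\vee$, since this module is homotopically projective and $\Psi(\Kos^\vee)=\Diff_A$ is homotopically flat over $A$. Hence it is invertible on all $\mathfrak a$-torsion modules.

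Under \eqref{eqn:affine}, the functor $L\varphi^*$ is therefore computed in three steps: pull back from $C$ to $P'\times_PC$, push forward to $P'\times E'$ along the transpose of $\ell$, and restrict to $C'$. The transpose of $\ell$ is the degree $-2$ part of the map of cotangent complexes. So the preimage of $C'$ in $P'\times_PC$ is $C\times_{\Spec H^0(A)}\Spec H^0(A')$. By base change, $L\varphi^*\simeq\beta_*\pi^!$.

\sssec{}
Finally, write $\LS(X)=\Spec(A)/K$ with $A$ as in Lemma \ref{lem:model}. Then $\Cyc(X)=C/K$. The terms $K^m\times\Spec A$ of the \v Cech nerve have the form considered above. Each face map is an isomorphism of models followed by a projection, so $\Psi$ commutes with its pullback. Taking the limit of the equivalences \eqref{eqn:affine} gives $\fD(X)\simeq\Dmod(\Cyc(X))\sh$.

Choose one marked point in each component, and choose models one component at a time. The equivalences are then compatible with disjoint unions. A map $X\to X'$ is homotopic to one that preserves marked points. By cofibrancy, it is represented by a homomorphism $K'\to K$ and an equivariant map $A\to A'$. The natural transformation above is compatible with the face maps, so the formula for pullback descends. \qed

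\section{Handles}\label{sec:handles}

\ssec{The handle functors}

\sssec{}
For $0\le k\le4$, the standard handle is the ball $D^k\times D^{4-k}$, viewed as a bordism
$$
N_k^-:=S^{k-1}\times D^{4-k}\longrightarrow N_k^+:=D^k\times S^{3-k}.
$$
The common boundary is $\Sigma_k:=S^{k-1}\times S^{3-k}$. We define $\bT(\Sigma_k)$-linear functors $h_k:\bT(N_k^-)\to\bT(N_k^+)$.

By \eqref{eqn:three}, we have $\bT(S^3)\simeq\Dmod(\g^*/G)\sh$. Let $h_0:\Vect\to\bT(S^3)$ send $\kk$ to $\omega$. Let $h_4:\bT(S^3)\to\Vect$ be the direct image to the point.

\sssec{}
For $1\le k\le3$, consider the $\bT(\Sigma_k)$-linear pullbacks
$$
\fD(N_k^-,\Sigma_k)\xrightarrow{\ p^!\ }\fD(D^4,\Sigma_k)\xleftarrow{\ q^!\ }\fD(N_k^+,\Sigma_k).
$$
Here $q$ is the map $BG\to\LS(S^{3-k})$.

\begin{lem}
The functor $q^!$ has a left adjoint for $k=2$, and a continuous right adjoint for $k=1,3$.
\end{lem}

\begin{proof}
For $k=2$, the map $q:BG\to G/G$ is a regular closed embedding. So pullback of quasi-coherent sheaves along $q$ commutes with limits. The functors $\oblv$ to $\QCoh$ are conservative and commute with limits. Hence $q^!$ commutes with limits and has a left adjoint.

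For $k=1,3$, we show that $q^!$ preserves compactness. Its source is generated by the objects $\ind(\mathcal V)$ with $\mathcal V$ perfect. By Lemma \ref{lem:formal}(a), the object $q^!\ind(\mathcal V)$ is induced from the object $\mathcal V\otimes\CO$ of $\fD(D^4,S^{3-k})$. It therefore suffices to know that $\CO$ is compact in this category. For $k=3$, the map $q$ is smooth and affine, and $\CO$ has a finite Spencer resolution. For $k=1$, the category is $\Sph$, and $\CO$ is the perfect $\kk[e]$-module $\kk$.
\end{proof}

Let $q_+$ be this adjoint, shifted by $[2\dim G]$ when $k=3$. It is $\bT(\Sigma_k)$-linear by rigidity. Define $h_k:=q_+\circ p^!$.

\sssec{}
An \emph{elementary bordism} $W:N\to N'$ is obtained by attaching one handle to the interior of $N$. We can write $N=N_k^-\cup_{\Sigma_k}N_0$ and $N'=N_k^+\cup_{\Sigma_k}N_0$. We attach to $W$ the functor $h_k\otimes_{\bT(\Sigma_k)}\id_{\bT(N_0)}$.

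\begin{prop}\label{prop:elementary}
Let $W:M\to M'$ be an elementary bordism between closed $3$-manifolds. Under \eqref{eqn:three}, its functor is the pull-push along $\Arth(M)\leftarrow\Arth(W)\to\Arth(M')$.
\end{prop}

\begin{proof}
For $k=0,4$ this is the definition, so let $1\le k\le3$. Up to homotopy,
$$
W\simeq D^4\sqcup_{\Sigma_k}N_0\simeq M'\cup(\text{a cell of dimension }4-k).
$$
In particular Theorem \ref{thm:cyc} applies to $W$. By Proposition \ref{prop:glue}, tensoring $p^!$ and $q^!$ with $\bT(N_0)$ gives the pullbacks $\fD(M)\to\fD(W)\leftarrow\fD(M')$. In the notation of \eqref{eqn:cyc}, these are $\beta_*\pi^!$ and $\beta'_*\pi'^!$.

Tensoring preserves adjunctions between linear functors. We claim that $q_+$ becomes $\pi'_*\beta'^!$. The homology sequence of $(W,M')$ gives three cases.
\begin{itemize}
\item For $k=1$, the map $\pi'$ is an isomorphism and $\beta'$ is a closed embedding. The right adjoint of $\beta'_*$ is $\beta'^!$.
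\item For $k=2$, the map $\beta'$ is an isomorphism and $\pi'$ is a closed embedding. The left adjoint of $\pi'^!$ is $\pi'_*$.
\item For $k=3$, the map $\beta'$ is an isomorphism and $\pi'$ is smooth with fiber $G$. The right adjoint of $\pi'^!$ is $\pi'_*[-2\dim G]$.
\end{itemize}
This proves the claim.

The functor of $W$ is thus $\pi'_*\beta'^!\beta_*\pi^!$. By base change, it is the pull-push along the stack of triples $(\sigma,c,c')$, where $\sigma\in\LS(W)$ and the classes $c\in H_3(M,\g^*_\sigma)$ and $c'\in H_3(M',\g^*_\sigma)$ agree in $W$.

Since $H_4(W,\g^*_\sigma)=0$, we have an exact sequence
$$
0\to H_4(W,\partial W;\g^*_\sigma)\to H_3(M,\g^*_\sigma)\oplus H_3(M',\g^*_\sigma)\to H_3(W,\g^*_\sigma).
$$
Poincar\'e--Lefschetz duality identifies the first term with $H^0(W,\g^*_\sigma)$, and the first map with restriction to the boundary. This holds for families $\sigma$ over any commutative $\kk$-algebra. So the stack of triples is $\Arth(W)$.
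\end{proof}

\ssec{The four-ball as a duality datum}

\sssec{}
Put $\CH:=\bT(S^2)$. The two hemispheres of $S^3$ give a right $\CH$-module $\Sph_r$ and a left $\CH$-module $\Sph_l$, and
$$
\bT(S^3)=\Sph_r\otimes_\CH\Sph_l .
$$
Let $\iota:\Sph\to\bT(S^3)$ be induced by the first hemisphere. We compute its right adjoint $\iota^R$.

With one marked point, $S^2$, $D^3$ and $S^3$ have the models
$$
B=\Sym(\g^*[1]),\qquad A=(B\otimes\Sym(\g^*[2]),\ dx=\theta),\qquad \Sym(\g^*[2]).
$$
We use the last of these for $S^3$ in Theorem \ref{thm:cyc}. The inclusion $\kk[e]\to\Diff_{A/B}$ is a quasi-isomorphism, and it recovers the Koszul description of $\Sph$.

By construction, $\iota$ is extension of scalars along $\kk[e]\to\Weyl$, followed by induction from weak to strong $G$-equivariance. Hence $\iota^R$ sends a sheared D-module on $\g^*/G$ to its underlying equivariant $\kk[e]$-module, up to a fixed shift. Since $G$ acts trivially on $\det\g$, we get
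\begin{equation}\label{eqn:unit}
\iota^R(\omega)\simeq\one[s]
\end{equation}
for some integer $s$.

\begin{prop}\label{prop:nondeg}
The object $\omega\in\Sph_r\otimes_\CH\Sph_l$ exhibits $\Sph_l$ as the $\CH$-linear dual of $\Sph_r$. Equivalently, for each right $\CH$-module $\M$, the functor
$$
\Fun_\CH(\Sph_r,\M)\longrightarrow\M\otimes_\CH\Sph_l,\qquad\psi\longmapsto(\psi\otimes\id)(\omega)
$$
is an equivalence.
\end{prop}

\begin{proof}
Since $\Sph_r$ is dualizable over $\CH$, we may assume that $\M=\CH$. Denote the functor by $\alpha$.

Let $\F\in\Sph_l$ be compact, with monoidal dual $\F^\vee$. Acting on $\F$ gives a functor $a_\F:\CH\to\Sph_l$. It preserves compactness, so its right adjoint $a_\F^R$ is continuous and $\CH$-linear.

Two disjoint small discs in $S^3$ can be isotoped into one disc. Hence the functor $\id\otimes a_\F:\Sph_r\to\bT(S^3)$ is $\iota(-\star\F)$. By \eqref{eqn:unit}, its right adjoint $\id\otimes a_\F^R$ sends $\omega$ to $\F^\vee[s]$. Therefore
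$$
\Hom(\F,\alpha(\psi))\simeq\Hom_\CH\big(\one,a_\F^R(\psi\otimes\id)(\omega)\big)\simeq\Hom_\CH\big(\one,\psi(\F^\vee)\big)[s],
$$
naturally in $\F$ and $\psi$.

By Section \ref{ssec:rigid}, the assignment $\psi\mapsto\Hom_\CH(\one,\psi(-))$ identifies $\Fun_\CH(\Sph_r,\CH)$ with $\Fun(\Sph,\Vect)$. Also $\F\mapsto\F^\vee$ is an anti-equivalence on compact objects. So $\alpha$ is an equivalence.
\end{proof}

\sssec{}\label{sssec:phi}
For $\K\in\bT(S^3)$, define $\phi_\K\in\End_\CH(\Sph_r)$ as follows. Add to $D^3$ a disjoint sphere carrying $\K$, and join the two by a $1$-handle.

If $b$ is a ball in a $3$-manifold $N$, then $\phi_\K$ induces a $\bT(\partial N)$-linear endofunctor of $\bT(N)$. When $N$ is closed, Proposition \ref{prop:elementary} shows that this endofunctor is
\begin{equation}\label{eqn:insertion}
\on{ev}_b^!(\K)\otimes^!-,\qquad\on{ev}_b:\Arth(N)\to\g^*/G .
\end{equation}
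In particular $(\phi_\K\otimes\id)(\omega)\simeq\K$. So $\K\mapsto\phi_\K$ is inverse to the equivalence of Proposition \ref{prop:nondeg} for $\M=\Sph_r$, and $\phi_\K\circ\phi_{\K'}\simeq\phi_{\K\otimes^!\K'}$.

The functor $\iota^R=\id\otimes a_\one^R$ intertwines $\phi_\K\otimes\id$ with $\phi_\K$. Hence $\phi_\K(\one)\simeq\iota^R(\K)[-s]$. A disc in $S^2$ gives a monoidal functor $\Sph\to\CH$, so $\phi_\K$ is $\Sph$-linear. We conclude that
\begin{equation}\label{eqn:phi}
\phi_\K(\F)\simeq\iota^R(\K)[-s]\star\F .
\end{equation}

\ssec{Imposing supports}

\sssec{}
Let $\omega_Z\to\omega$ be local cohomology along $Z/G\subseteq\g^*/G$. Then $\iota^R(\omega_Z)$ lies in $\Sph_Z$, and $\iota^R$ of the cone lies in $\Sph_Z^\perp$. Both subcategories are ideals. So \eqref{eqn:phi} identifies $\phi_{\omega_Z}\to\id$ with $\Gamma_Z\to\id$.

For a $3$-manifold $N$, choose a ball in each component and apply $\phi_{\omega_Z}$ in all these balls. This defines a $\bT(\partial N)$-linear idempotent $\Gamma_N\to\id$ on $\bT(N)$.

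\begin{lem}\label{lem:support}
The functor $\pr:\bT(N)\to\bT_Z(N)$ is the quotient by the kernel of $\Gamma_N$. In particular, it has a fully faithful $\bT(\partial N)$-linear left adjoint $\pr^L$, with the same image as $\Gamma_N$.
\end{lem}

\begin{proof}
Chiral homology is a colimit of tensor powers indexed by collections of discs. Any finite collection of discs in a connected $3$-manifold can be isotoped into a given ball. Hence $\bT(N)$ is generated by the objects obtained by placing some $\F_b\in\Sph$ in each chosen ball $b$.

Quotients of DG categories commute with tensor products and colimits. Since $\Sph_Z^\perp$ is an ideal, $\bT_Z(N)$ is the quotient of $\bT(N)$ by the subcategory $\mathcal J$ generated by those objects for which some $\F_b$ lies in $\Sph_Z^\perp$.

The functor $\Gamma_N$ replaces each $\F_b$ by $\Gamma_Z\F_b$. So it kills $\mathcal J$, and the cone of $\Gamma_N\to\id$ takes values in $\mathcal J$. Thus $\mathcal J=\ker\Gamma_N$.
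\end{proof}

\sssec{}
For a closed $3$-manifold $M$, formula \eqref{eqn:insertion} shows that $\Gamma_M$ is local cohomology along the closed substack $\Arth_Z(M)\subseteq\Arth(M)$. Hence
$$
\bT_Z(M)\simeq\Dmod(\Arth_Z(M))\sh,
$$
with $\pr$ given by $!$-restriction and $\pr^L$ by direct image. This proves Theorem \ref{thm:main}(1).

\sssec{}
Define $h_k^Z:=\pr\circ h_k\circ\pr^L$. The category $\bT_Z(\Sigma)$ is the quotient of $\bT(\Sigma)$ by a two-sided ideal. For $\bT_Z(\Sigma)$-modules, linear functors and relative tensor products are therefore the same over either category. So $h_k^Z$ is $\bT_Z(\Sigma_k)$-linear, and it gives a functor for each elementary bordism.

\begin{prop}\label{prop:withZ}
Propositions \ref{prop:elementary} and \ref{prop:nondeg} hold for $\bT_Z$, with $h_k^Z$, $\Arth_Z$ and $\omega_{Z/G}$ in place of $h_k$, $\Arth$ and $\omega$.
\end{prop}

\begin{proof}
The functors $\pr$ commute with gluing, hence so do their linear left adjoints. An elementary bordism $W$ between closed manifolds therefore acts by the functor of Proposition \ref{prop:elementary}, preceded by $\pr^L$ and followed by $\pr$. By base change, this is the pull-push along the part of $\Arth(W)$ where $e$ takes values in $Z$ on $\partial W$. Each component of $W$ meets the boundary, so this part is $\Arth_Z(W)$.

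For the second statement, extend scalars along $\bT(S^2)\to\bT_Z(S^2)$. The kernel of this functor is the ideal generated by $\Sph_Z^\perp$. So $\Sph_r$ and $\Sph_l$ both become $\Sph_Z$, and the duality datum $\omega$ becomes $\omega_{Z/G}$.
\end{proof}

\section{Four-manifolds}\label{sec:four}

\ssec{Existence}

We now prove Theorem \ref{thm:main}(2). Every bordism $W:N\to N'$ is a composite of elementary bordisms and mapping cylinders. Such a decomposition gives a $\bT_Z(\partial N)$-linear functor. We must show that its isomorphism class does not depend on the decomposition. The conditions of Definition \ref{def:ext} then hold by construction.

\sssec{}\label{sssec:closed}
Suppose first that $N$ and $N'$ are closed. For composable bordisms we have
$$
\Arth_Z(W_1\cup_MW_2)=\Arth_Z(W_1)\underset{\Arth_Z(M)}\times\Arth_Z(W_2).
$$
Elementary bordisms act by pull-push by Proposition \ref{prop:withZ}, and mapping cylinders do so by Theorem \ref{thm:cyc}. By base change, every decomposition of $W$ gives the pull-push along $\Arth_Z(W)$. This proves independence in the closed case, together with the formula in the theorem.

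\sssec{}\label{sssec:good}
Call a $3$-manifold $N$ \emph{good} if $\bT_Z(\ol N)$ is dual to $\bT_Z(N)$ over $\bT_Z(\partial N)$. Suppose that $N$ is good, with duality datum $\eta\in\bT_Z(N\cup\ol N)$. Then a linear functor $\psi:\bT_Z(N)\to\bT_Z(N')$ is determined by $(\psi\otimes\id)(\eta)$.

If $\psi$ comes from a decomposition of $W$, then $\psi\otimes\id$ comes from a decomposition of $W\cup(\ol N\times I)$. This is a bordism between closed manifolds. So independence holds for all bordisms out of a good $N$.

The ball is good by Proposition \ref{prop:withZ}. A geometrically cancelling pair of handles is attached inside a ball, and its trace is a mapping cylinder. It follows that such a pair, attached to any $3$-manifold, acts by an equivalence.

\sssec{}\label{sssec:allgood}
It remains to prove that every $N$ is good. Write $N$ as a composite of three-dimensional bordisms $Y:\Sigma\to\Sigma'$, each with one handle. Let $j$ be the index of this handle. The product $Y\times I$ can be viewed in two ways as a bordism:
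$$
u:\Sigma\times I\longrightarrow Y\cup_{\Sigma'}\ol Y,
\qquad
c:\ol Y\cup_\Sigma Y\longrightarrow\Sigma'\times I .
$$
These bordisms are elementary, of indices $j$ and $j+1$. In each of the two zigzag composites, the attaching sphere of $c$ meets the belt sphere of $u$ transversally in one point.

By Section \ref{sssec:good}, both zigzags act by equivalences. So the bimodule $\bT_Z(\ol Y)$ is dual to $\bT_Z(Y)$. Dualities compose under relative tensor products. Hence $N$ is good, and Theorem \ref{thm:main}(2) follows. \qed

\ssec{The center and equivariant functors}

\sssec{}
By Section \ref{sssec:allgood}, the left side of Corollary \ref{cor:functors} is
$$
\bT_Z(N_2)\underset{\bT_Z(\Sigma)}\otimes\bT_Z(\ol{N_1})\simeq\bT_Z(N_2\cup_\Sigma\ol{N_1}).
$$
The corollary follows from Theorem \ref{thm:main}(1).

\sssec{}
Taking $N_1=N_2=D^3$ and the duality datum $\omega_{Z/G}$ gives the equivalence of Corollary \ref{cor:center}. Its inverse is given by the functors $\phi_\K$ of Section \ref{sssec:phi}, with $\K$ supported on $Z/G$. The assertions about composition and the forgetful functor follow from \eqref{eqn:insertion} and \eqref{eqn:phi}.

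\ssec{Uniqueness}

\begin{lem}\label{lem:unique}
A four-dimensional extension is determined by its value on $D^4:\emptyset\to S^3$.
\end{lem}

\begin{proof}
Let $\bT'$ and $\bT''$ be two extensions that agree on the standard $(k-1)$-handle, where $1\le k\le4$. It suffices to show that they agree on the standard $k$-handle $W$.

Cut the core $D^k$ of $W$ along an equatorial disc. This presents $W$ as a $(k-1)$-handle $u$ followed by two $k$-handles $c_1$ and $c_2$ with disjoint attaching regions. Either $c_i$ cancels $u$, and the other one is then attached in the standard way.

By condition (ii), the two extensions agree on the mapping cylinders $c_i\circ u$. By condition (iii), they agree on $u$. Also by (iii), the functors $\bT'(c_1)$ and $\bT''(c_2)$ commute, since they act on different factors of a relative tensor product. Hence
\begin{align*}
\bT''(W)&\simeq\bT''(c_2)\,\bT'(c_1\circ u)\simeq\bT''(c_2)\,\bT'(c_1)\,\bT'(u)\\
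&\simeq\bT'(c_1)\,\bT''(c_2)\,\bT''(u)\simeq\bT'(c_1)\,\bT'(c_2\circ u)\simeq\bT'(W).\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{lem:pic}
Every $\otimes^!$-invertible object $\K$ of $\Dmod(Z/G)\sh$ is a shift of $\omega_{Z/G}$.
\end{lem}

\begin{proof}
Forget the equivariance, and regard $\K$ as a left module $L$ over the graded algebra $\kk\langle e,\partial_e\rangle$, supported on $Z$. Then $L$ is invertible among the $\kk[e]$-modules supported on $Z$. After a shift, we may assume that $L\otimes_{\kk[e]}\kk\simeq\kk$.

Choose homogeneous equations of $Z$. Let $L_r$ be the tensor product of $L$ with the Koszul complex of their $r$-th powers. Since $L$ is invertible, $L_r$ is perfect. Its fiber at the origin lies in degrees $\ge0$. So its minimal resolution lies in degrees $\ge0$.

The completion $\widehat L=\lim L_r$ therefore lies in degrees $\ge0$, and its fiber at the origin is $\kk$. Using a minimal resolution again, we get $\widehat L\simeq\kk[e]$ as a $\kk[e]$-module.

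The completion is a $\kk\langle e,\partial_e\rangle$-module. The standard module $\kk[e]$ has a Koszul resolution in the operators $\partial_e$, which have degree $-2$. So the obstructions to extending the generator of $\widehat L$ to a $\kk\langle e,\partial_e\rangle$-linear map $\kk[e]\to\widehat L$ lie in negative degrees, and they vanish. This map is an isomorphism. Hence $L\simeq\Gamma_Z\widehat L$ is the dualizing D-module of $Z$.

Since $Z$ is contractible, pullback $\Vect\to\Dmod(Z)\sh$ is fully faithful. Passing to $G$-invariants, we see that $\K$ is pulled back from an object of $\Dmod(BG)$ with fiber $\kk$. This object is $\omega_{BG}$, because $G$ is connected.
\end{proof}

\sssec{}
We can now prove Theorem \ref{thm:main}(3). Let $\bT'$ be any extension, and put $\K:=\bT'(D^4)\in\bT_Z(S^3)$. Cancellation of $0$-handles against $1$-handles shows that $\K$ is a duality datum between the two hemispheres. So is $\omega_{Z/G}$. Two duality data differ by an automorphism, that is, by an invertible object of the center.

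By Corollary \ref{cor:center} and Lemma \ref{lem:pic}, we have $\K\simeq\omega_{Z/G}[m]$ for some $m$. The relative Euler characteristic $\chi(W,\partial_{\mathrm{in}}W)$ is additive under composition, vanishes on mapping cylinders, and is unchanged by the gluing in (iii). Hence
$$
W\longmapsto\bT_Z(W)[m\,\chi(W,\partial_{\mathrm{in}}W)]
$$
is an extension with value $\K$ on $D^4$. By Lemma \ref{lem:unique}, it is equal to $\bT'$. \qed

\end{document}
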